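# Rigorous decimation and Griffiths phase of the random Heisenberg antiferromagnetic chain of any spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real space renormalization group for Heisenberg antiferromagnetic chains in which every step is an inequality. It applies to every spin $S$ and needs no separation of energy scales. For arbitrary positive couplings, we prove that the spin gap of an open chain of $L$ sites equals the decimation gap up to a factor $e^{O(L\ln L)}$, uniformly in the couplings. For disorder of logarithmic width $\delta$, this gives the random singlet gap distribution when $1\ll L\ln^2L\ll\delta^2$, and a dynamic exponent $Z\ge c\delta^2/\ln^2\delta$ for the infinite chain. For couplings uniform on $[G,1]$ with $G$ small, we prove that there is a Griffiths phase with $Z>1$.

---

Random exchange couplings can completely change the low energy behavior of a quantum spin chain. Most of our understanding comes from the decimation method of Ma, Dasgupta and Hu (MDH) [1]. Its flow, solved by Fisher, leads to a random singlet phase with a universal gap distribution [2,3]. For $S>1/2$ the method can generate couplings larger than those it removes [4], and modified schemes have been proposed [5–7].

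With one of these, Saguia, Boechat and Continentino [6] studied the spin-1 chain with couplings uniform on $[G,1]$. They found a random singlet phase at $G=0$ and a Griffiths phase with dynamic exponent $Z>1$ for $G\lesssim0.45$. Hida [8] had seen no random singlet phase, while later calculations place its onset near $G=0$ [9,10]. Estimates of the point where $Z=1$ range down to $G\approx0.05$ [9].

The gap of the pure spin-1 chain has recently been proved [11]. The results for the random chain, however, rest on approximate decimation or finite-size numerics. For $S\ge1$ we know of no bound on the error of decimation, and no proof that the susceptibility diverges for a rectangular distribution.

In this Letter we supply both. Consider
$$H=\sum_{b=1}^{L-1}J_b\,\mathbf S_b\cdot\mathbf S_{b+1},\qquad J_b>0,$$
with $L$ even. The ground state is a singlet [12]. Let $\Delta$ be the gap to the lowest non-singlet state. A *stretch* $I$ is an odd number of consecutive bonds $a,\dots,b$. Put
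$$\Pi(I)=\frac{J_aJ_{a+2}\cdots J_b}{J_{a+1}J_{a+3}\cdots J_{b-1}},\qquad \Delta_0=\min_{a,b\ \rm odd}\Pi(I).$$

**Theorem 1.** There is a constant $C$, depending only on $S$, such that for all even $L$ and all positive couplings,
$$L^{-CL}\Delta_0\le\Delta\le L^{CL}\Delta_0 .$$

For independent, identically distributed couplings, let $\chi(T)$ be the lower limit as $L\to\infty$ of the disorder average of $\langle(S^z_{\rm tot})^2\rangle/LT$. We write $Z\ge z$ if $\chi(T)\ge T^{-1+1/z+o(1)}$ as $T\to0$.

**Theorem 2.** Let $J_b=e^{-\delta X_b}$, where the $X_b\ge0$ have a fixed law with variance $0<v<\infty$.

(a) If $L\to\infty$ and $L\ln^2L/\delta^2\to0$, then for $x>0$,
$$\Pr\left(\frac{-\ln\Delta}{\delta\sqrt{vL}}\le x\right)\to\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\,e^{-\pi^2(2j+1)^2/8x^2}.$$

(b) For all large $\delta$, $Z\ge c\,\delta^2/\ln^2\delta$.

**Theorem 3.** There are $G_S>0$ and $Z_S>1$ such that $Z\ge Z_S$ for the uniform distribution on $[G,1]$ whenever $0\le G\le G_S$. For the distribution $P(J)=J^{1/\delta-1}/\delta$ on $[0,1]$, one has $Z>\delta$ for every $\delta>0$.

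The limit in Theorem 2(a) is the Fisher–Young distribution [3], with the random singlet exponent $\psi=1/2$. Throughout, $c$ and $C$ are positive constants depending only on $S$ and, where it appears, the law of $X$.

The MDH method removes the strongest bond $\Omega$ and replaces its neighbors $J_1,J_2$ by
$$J'=\kappa\,J_1J_2/\Omega,\qquad \kappa=\tfrac23S(S+1).\tag{1}$$
With $\kappa$ set to 1, each step preserves $\Delta_0$, so $\Delta_0$ is the coupling of the last pair. When the even bonds are hierarchically stronger than the odd ones, Eq. (1) gives $\Delta/\Delta_0\to\kappa^{L/2-1}$. The exponent $L\ln L$ in Theorem 1 is therefore optimal up to the logarithm.

Our method replaces Eq. (1) by one-sided bounds. Weak effective bonds carry upper bounds, and strong ones carry lower bounds. Such bounds may always be weakened, so comparable couplings cause no breakdown.

We work in the loop representation of Aizenman and Nachtergaele [13]. Multiscale arguments in space-time were developed for random Ising and percolation models in Ref. [14]. They use correlation inequalities that are not available here, and Lemma 3 takes their place.

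Write each spin as $n=2S$ symmetrized spins $1/2$, drawn as $n$ *strands* along a time circle of length $\beta=1/T$. On each bond $b$, place *links* with Poisson intensity $J_b/2$ for each of the $n^2$ pairs of strands. The pair is the link's *label*. A link cuts its two strands and joins them to each other, both below and above the cut. The strands of each site are also permuted uniformly at time 0.

Weighting each configuration by $2^{\#\rm loops}$ gives the Gibbs state [13]. Each loop carries an independent staggered spin $\pm1/2$, so
$$\langle(S^z_{\rm tot})^2\rangle=\tfrac14\,\mathbb E\sum_{\rm loops}w^2,\tag{2}$$
where $w$ is the winding number in time.

Call a law of links on the time axis *admissible* if its density relative to the Poisson law depends on a bounded time interval and changes by a factor in $[1/2,2]$ when a link is added. Given the permutations, the loop measure on $(0,\beta)$ is the restriction of such a law. Admissible laws have three elementary properties (compare Ref. [15]).

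- **(i)** Conditioning on the links outside a region leaves an admissible law inside it. Hence bounds valid for all admissible laws multiply for events in disjoint regions.
- **(ii)** The probability of a link on bond $b$ during a time $s$ lies between $1-e^{-n^2J_bs/4}$ and $n^2J_bs$.
- **(iii)** Given everything else, a label takes each value with probability at least $q=1/(4n^2)$.

We first describe the weak effective bonds. The *interior* of a stretch $I$ consists of the sites between its first and last bonds. A *path in $I$* is a piece of a loop that uses only links of $I$ and interior strands.

A *crossing* is a path in $I$ joining its two sides. For a single bond, every link gives a crossing. The stretch is *traversed* in a time interval if a path in $I$ joins the two end times. It is *quiet at $t$ within $V$* if every interior strand at time $t$ lies on a closed loop that stays in $I$ and in the time interval $V$.

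We call $I$ a **$(\theta,u,\eta)$-wall** if every admissible law satisfies the following.

- **(W1)** A given interval of length $\theta$ is traversed with probability at most $1/e$.
- **(W2)** For $s\ge\theta$ and $d\ge0$, the probability that some crossing has its earliest time in a given interval of length $s$, and lasts at least $d$, is at most $us\,e^{-d/\theta}$.
- **(W3)** The probability that a path in $I$ joins a given side to the interior at a given time is at most $\eta$.

All three parameters may be increased. By (ii), a single bond is a $(\theta,n^2J,0)$-wall for every $\theta$.

If a wall is not quiet at $t$ within $[t-4\theta,t+4\theta]$, a line from time $t$ reaches a side or traverses four intervals of length $\theta$. So for $\eta\le1/40$,
$$\Pr(\text{not quiet})\le2\eta+2e^{-4}<\tfrac1{10}.\tag{3}$$

A strong effective bond is a stretch $M=D_1I_1D_2\cdots I_{\ell-1}D_\ell$, made of $\ell$ single *core bonds* $D_j$ separated by stretches $I_j$. For a time window $V$ of length $s$, let $V^+$ be $V$ extended by $4s$ at each end.

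A *passage* in $V$ is a choice of one link on each $D_j$, at times $t_j\in V$, such that each $I_j$ is quiet at $t_j$ and $t_{j+1}$ within $V^+$ and has no crossing between these times. A link on $D_j$ is *below* the passage if it is earlier than $t_j$. The passages are determined by the *skeleton*, which consists of the links of $M$ in $V^+$ with the core labels erased.

Fix the skeleton. A *rule* prescribes the $\ell$ labels of each passage as a function of the core labels in $V$ below it. A passage is *successful* if it has its prescribed labels. A *weight* is a measure $\omega$ on passages, of total mass $|\omega|\le1$, such that
$$\Pr(\text{some passage in }\mathcal P\text{ is successful})\ge\omega(\mathcal P)\tag{4}$$
for every set $\mathcal P$, every rule, and every law of the core labels in $V$ obeying (iii).

We call $M$ a **$(\theta,g)$-gate** if, for each window of length $s\ge\theta$, a weight can be chosen as a function of the skeleton so that
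$$\mathbb E|\omega|\ge\tfrac12\min(gs,1)$$
for all admissible laws. Here $\theta$ may be increased and $g$ decreased.

**Lemma 1.** If windows of length $\theta$ have weights with $\mathbb E|\omega|\ge r$, then $M$ is a $(\theta,r/10\theta)$-gate.

*Proof.* A window of length $s\ge\theta$ contains $N\ge s/10\theta$ successive windows $V_i$ of length $\theta$ with disjoint $V_i^+$. Put
$$\omega=\sum_i\omega_i\prod_{j<i}(1-|\omega_j|).$$
Apply (4) in each $V_i$, conditionally on the earlier labels. All passages of $\mathcal P$ fail with probability at most $\prod_i(1-\omega_i(\mathcal P))\le1-\omega(\mathcal P)$, so $\omega$ is a weight. By (i),
$$\mathbb E|\omega|\ge1-(1-r)^N\ge\tfrac12\min(rN,1).\qquad\square$$

For a single bond, give weight $q$ to the first link in the window. By (ii), $r\ge J\theta/32$ for small $\theta$. Thus a single bond is a $(\theta,J/320)$-gate for every $\theta$.

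There are two elimination procedures. The first removes a wall.

**Lemma 2.** Let $M_1,M_2$ be $(\theta,g_i)$-gates with $\ell_i$ core bonds and $g_i\theta\le1$. Let the stretch $I$ between them be a $(\theta,u,1/40)$-wall with $u\theta\le1/4$. Then $M_1IM_2$ is a $(\theta,g)$-gate with
$$g=q^{\min(\ell_1,\ell_2)}\,g_1g_2\,\theta/80.$$

*Proof.* Assume $\ell_2\le\ell_1$ and take a window of length $\theta$. If $M_2$ has a passage, select one, $P_2$, using only its skeleton. Give weight $q^{\ell_2}\omega_1(P_1)$ to each pair $(P_1,P_2)$ that is a passage of $M_1IM_2$.

To check (4), condition on the core labels of $M_2$ other than those of $P_2$. The prescription for $(P_1,P_2)$ now depends only on labels below $P_1$. With probability at least $\omega_1\{P_1:(P_1,P_2)\in\mathcal P\}$, one such $P_1$ has its prescribed labels. Given the labels of $M_1$, pick one of these. By (iii), $P_2$ also has the prescribed labels with probability at least $q^{\ell_2}$.

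The passage $P_2$ exists with probability at least $g_2\theta/2$. Given the links of both gates, each pair is a passage with probability at least $1-\frac2{10}-\frac14>\frac12$, by (3) and (W2). Hence $\mathbb E|\omega|\ge q^{\ell_2}g_1g_2\theta^2/8$, and Lemma 1 applies. $\square$

The second procedure removes a gate. It rests on the fact that a single link on each core bond, suitably labeled, can turn back a loop, however the strands are entangled.

Let $I=I_-MI_+$. Call a passage of $M$ in $V$ *clean* if $I_-$ is quiet at $t_1$ and $I_+$ is quiet at $t_\ell$, both within $V^+$.

**Lemma 3.** Labels can be prescribed for each passage, using no core labels except those below it, so that the following holds. If $I$ is traversed in $[0,s]$, then among any disjoint windows with $V^+\subset(0,s)$, at most $2n\ell$ contain a successful clean passage.

*Proof.* Fix a clean passage $P$. A point on a site of $D_j$ is *low* if it is earlier than $t_j$, and *high* if it is later. The $2n\ell$ points just below the times $t_j$ are the *ports*.

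An excursion from a core site into an adjacent stretch cannot visit a time at which that stretch is quiet. A crossing of $I_j$ therefore lies before both $t_j$ and $t_{j+1}$, or after both. It follows that a path in $I$ can go from low to high only through a port. For the same reason, a path from time 0 first meets a core site at a low point, and a path to time $s$ last meets one at a high point.

Follow the line downward from each port. It arrives at another port, reaches time 0, or leaves $I$. In the last two cases call the port *free*, and call it *live* if the line reaches time 0. These lines use only core links below $P$. Two ports joined by such a line lie on opposite sublattices, because every link changes both the sublattice and the time direction.

Let $\rho(P)\le2n\ell$ count the live ports. A path traversing $[0,s]$ must meet a core site, since otherwise quietness would confine it to $V^+$. It therefore passes a port, and the first one it passes is live. So traversal implies $\rho(P)\ge1$.

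Choose a live port, on $D_{j_0}$ and, say, on an even site. Draw an arrow $j\to j'$ for each line from an odd port of $D_j$ to an even port of $D_{j'}$. Some index reachable from $j_0$ has a free odd port. Otherwise the odd ports of the reachable set would be matched to all of its equally many even ports, including the live one.

Take a shortest sequence of arrows from $j_0$ to such an index. It visits each $D_j$ at most once. At each visit, prescribe the label that joins the incoming even port to the outgoing odd port, starting with the live port and ending with the free one. Prescribe all other labels arbitrarily. If $P$ is successful, the line from time 0 through the chosen live port returns to time 0 or leaves $I$ without reaching a high point.

Let $P'$ be a clean passage in a later window. Its ports are high for $P$. Each of its live ports is therefore reached from time 0 through a different live port of $P$. If $P$ is successful, the chosen port is not among these, so $\rho(P')\le\rho(P)-1$. The lemma follows. $\square$

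**Lemma 4.** There are constants $A_0\ge240$ and $C_0\ge1$ with the following property. Let $I_\pm$ be $(\theta,u_\pm,\eta)$-walls with $\eta\le1/40$, and let $M$ be a $(\theta,1/\theta)$-gate with $\ell$ core bonds. For $\theta'\ge A_0\ell\theta$, the stretch $I_-MI_+$ is a $(\theta',u',\eta')$-wall with
$$u'=C_0u_-u_+\theta',\qquad \eta'=\eta+C_0(u_-+u_+)\theta'.$$

*Proof.* Place successive windows $V$ of length $\theta$ in $(0,\theta')$, with disjoint $V^+\subset(0,\theta')$. Consider one of them, conditionally on all links before $V^+$.

Once everything except the core labels in $V$ is fixed, the prescription of Lemma 3 is a rule. Apply (4) to the set of clean passages. Given the links of $M$, each passage is clean with probability at least $4/5$, by (3). So $V$ contains a successful clean passage with probability at least $\frac45\mathbb E|\omega|\ge\frac25$.

This event is determined by the links up to the end of $V^+$. The number of such windows therefore dominates a binomial variable with success probability $2/5$ and at least $A_0\ell/9-1$ trials. For large $A_0$, Lemma 3 gives
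$$\Pr(I\text{ is traversed in an interval of length }\theta')\le e^{-4}.\tag{5}$$
This proves (W1).

Now divide time into cells of length $\theta'$. By (W2), a crossing of $I_\pm$ meeting exactly $k_\pm+1$ given consecutive cells has probability at most
$$u_\pm\theta'e^{-4(k_\pm-1)}.\tag{6}$$
A crossing of $I$ that meets exactly $k+1$ given cells contains crossings of both $I_-$ and $I_+$. It also traverses at least $k-3-k_--k_+$ cells met by neither. These events concern disjoint regions. Multiplying (5) and (6) and summing over positions bounds its probability by
$$(k+1)^4u_-u_+\theta'^2e^{20-4k}.$$
Sum over $k\ge d/\theta'-1$ and over at most $2s/\theta'$ starting cells. This gives (W2).

Finally, a path from the left side to the interior at time $t$ either stays in $I_-$ or begins with a crossing of $I_-$. The first case has probability at most $\eta$. In the second, every cell between that crossing and $t$ is traversed, and summing (5) and (6) gives at most $Cu_-\theta'$. The right side is the same, which proves (W3). $\square$

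We now iterate the two procedures. In a stretch $I$, call the first, third, … bonds *wall bonds* and the others *gate bonds*. Let $\mu$ be the minimum of $\Pi$ over the substretches that begin and end with gate bonds.

**Lemma 5.** Let $I$ have at most $L$ bonds, with $L\ge2$. Some substretch beginning and ending with wall bonds is a $(\theta,u,1/80)$-wall with
$$u\le L^{CL}\Pi(I),\qquad \theta\le L^{CL}/\mu,\qquad u\theta\le1/1600.$$
For a single bond the middle bound is omitted. If the two end couplings are zero, the substretch is $I$ itself.

*Proof.* Put $A=A_0L$ and $\epsilon=1/(1600C_0L)$. Start from the single bonds, with $\theta$ so small that all $u\theta\le\epsilon$ and all $g\theta\le1$. Repeat the following round until one wall is left.

1. Replace each $g$ by $\min(g,1/\theta)$. Call the gates with $g=1/\theta$ *ready*.
2. While several walls remain and one has $u\theta>\epsilon/A$, remove it by Lemma 2. If it is an end wall, discard it together with its neighboring gate instead. Stop if one wall is left.
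3. Select at least half of the remaining ready gates, no two adjacent to the same wall. Remove them by Lemma 4 with $\theta'=A\theta$. Replace $\theta$ by $A\theta$.

Each round starts with $u\theta\le\epsilon$, because a new wall has $u'\theta'\le C_0\epsilon^2$. Each use of Lemma 4 raises $\eta$ by at most $2C_0\epsilon$, so $\eta\le1/80$ throughout. The lemmas therefore always apply. The process ends, since any surviving gate eventually becomes ready.

Compare the parameters with $\Pi$ through the ratios $u/\Pi$ for walls and $\Pi/g$ for gates. Initially these are $n^2$ and $320$. The ratio of a merged piece is the product of its three constituent ratios times an extra factor. This factor is $C_0A$ in step 3, and at most $80Aq^{-\min(\ell_1,\ell_2)}/\epsilon$ in step 2.

Step 1 costs at most $A$ per ready gate. The number of ready gates in a round is at most twice the number of removals in that round, and there are at most $L/2$ removals in all. Also $\sum\min(\ell_1,\ell_2)\le L\log_2L$, because each time a core bond is counted, the size of its gate at least doubles. The product of all these factors is thus at most $L^{CL}$.

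Every gate consequently has $g\ge L^{-CL}\mu$. Since $g\theta\le1$ after step 1 of the last round, the bound on $\theta$ follows.

The quotient $\prod u/\prod g$ over the current pieces starts below $C^L\Pi(I)$. It changes by the same factors, and by $g/u\le A/\epsilon$ at each discard. Its final value is $u$, which proves the first bound. End walls with a zero coupling keep $u=0$ and are never discarded. $\square$

Walls connect to thermodynamics by trapping spins. Call a wall *closed* if no loop on the time circle crosses it and it is quiet at time $\beta/2$.

**Lemma 6.** A $(\theta,u,1/40)$-wall with $80\theta\le\beta\le1/(20u)$ is closed with probability at least $3/4$. If an odd number of sites lies between two closed walls, or between a closed wall and a chain end, a winding loop passes through these sites at time $\beta/2$.

*Proof.* Relabeling strands moves the permutations to any chosen time, so the wall bounds hold on every proper arc of the circle.

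A crossing lasting at least $\beta/4$ traverses one of eight arcs of length $\beta/8$. This has probability at most $8e^{-10}$. Shorter crossings have probability at most $u\beta\le1/20$, by (W2) applied to each half of the circle. Together with (3), this gives the first claim.

The loops through the enclosed sites at time $\beta/2$ meet that time nowhere else. Orienting them upward on even sites, their winding numbers add up to $\pm n$. $\square$

We first treat the gap and the strong disorder limit.

*Proof of Theorem 1.* Apply Lemma 5 to a stretch with odd end bonds and $\Pi(I)=\Delta_0$. The resulting wall has an odd number of sites on its left. At $\beta=1/(20u)$, Lemma 6 and Eq. (2) give
$$\tfrac3{16}\le\langle(S^z_{\rm tot})^2\rangle\le(SL)^2(2S+1)^Le^{-\beta\Delta}.$$
Hence $\Delta\le CLu$, which is the upper bound.

For the lower bound, add bonds $J_0=J_L=0$ and apply Lemma 5 to the whole chain. Now $\mu=\Delta_0$. A winding loop traverses every time interval, so (W1) and Eq. (2) give
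$$(2S+1)^{-L}e^{-\beta\Delta}\le\langle(S^z_{\rm tot})^2\rangle\le(SL)^2e^{-\lfloor\beta/\theta\rfloor}.$$
Letting $\beta\to\infty$ yields $\Delta\ge1/\theta\ge L^{-CL}\Delta_0$. $\square$

*Proof of Theorem 2(a).* Let $R_i=X_1-X_2+\cdots\pm X_i$. Then
$$-\ln\Delta_0=\delta\max_{a\le b\ \rm odd}(R_b-R_{a-1}).$$
By Donsker's theorem, this divided by $\delta\sqrt{vL}$ converges in law to the largest rise of a Brownian motion $B$ on $[0,1]$. By Lévy's identity that rise has the law of $\max|B|$, which is the stated series. The error $CL\ln L$ from Theorem 1 is $o(\delta\sqrt L)$. $\square$

We now turn to the infinite chain at fixed disorder. The mechanism, in which rare dimerized regions isolate spins, was described by Damle [7]. The moment condition below is modeled on the equation for $Z$ in the random transverse Ising chain [16].

Fix $k$, $\theta$ and $Y_0>0$, and put $K=C_0A_0^3$. Call a block of $2k$ bonds *good* if its last bond has $J\ge320/\theta$ and the others form a $(\theta,u,1/80)$-wall with
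$$Y=Ku\theta\in[Y_0,\tfrac12].$$
Here $u$ may depend on the couplings in the block.

**Lemma 7.** If $\sigma>0$ and the disorder average of $Y^{-\sigma}\mathbf 1_{\rm good}$ is at least 1, then $Z\ge1/\sigma$.

*Proof.* A row of $m$ good blocks gives $m$ walls separated by single-bond gates. Merge them by Lemma 4, multiplying the time scale by $A_0$ in each round. In the first round merge just enough pairs to leave a power of two. In later rounds merge all walls in pairs.

Consider $y=C_0A_0^2u\theta$, evaluated at the current scale. A merger gives $y'=y_-y_+$. A wall that waits during the first round has its $y$ multiplied by $A_0$. Thus $y$ never exceeds the product of the $Y_j$ of its blocks.

Each merger raises $\eta$ by $(y_-+y_+)/A_0$. As $Y_j\le1/2$, the total increase over all rounds is below $3/A_0\le1/80$. The result is a wall with
$$\eta\le\tfrac1{40},\qquad u\le\theta^{-1}\prod_jY_j,\qquad\text{time scale }\theta A_0^{\lceil\log_2m\rceil}.$$

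From a given bond, read blocks until one is not good or $\prod Y_j\le\theta/20\beta$. This takes $O(\ln\beta)$ blocks. In the second case the resulting wall satisfies the hypothesis of Lemma 6 for large $\beta$.

The product of the variables $Y_j^{-\sigma}\mathbf 1_{\rm good}$ is a submartingale. By optional stopping, the second case has probability at least
$$p=(Y_0\theta/20\beta)^\sigma.$$

Divide the chain into segments of length $O(p^{-1}\ln\beta)$. Each has room for $\lceil1/p\rceil$ disjoint attempts starting on even bonds and as many starting on odd bonds. With probability at least $(1-1/e)^2$, it contains walls of both parities, and an odd number of sites lies between them.

Both walls are closed with probability at least $1/2$, and they then trap a winding loop. Different segments trap different loops. Equation (2) gives $T\chi\ge\text{const}\cdot p/\ln\beta$. $\square$

*Proof of Theorem 2(b).* Take $2k-1$ bonds, where $k=\lfloor(\delta/C_1\ln\delta)^2\rfloor$ and $C_1$ is a large constant. By Donsker's theorem, with probability at least $c$,
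$$R_{2k-1}\ge3\sqrt k,\qquad R_i-R_j\le\sqrt k\quad\text{for all }i<j.$$
On this event $\Pi(I)\le e^{-3\delta\sqrt k}$ and $\mu\ge e^{-\delta\sqrt k}$. Lemma 5 then gives a wall with
$$\theta=k^{Ck}e^{\delta\sqrt k},\qquad u\le k^{Ck}e^{-3\delta\sqrt k}.$$
For large $C_1$ we may increase $u$ so that $Y=e^{-\delta\sqrt k}$.

There are at most $k^2$ possible substretches. For one of their lengths, a given stretch of that length is therefore such a wall with probability at least $c/k^2$. The next bond exceeds $320/\theta$ with probability at least $1/2$. Lemma 7 applies with
$$\sigma=\frac{\ln(2k^2/c)}{\delta\sqrt k}\le C\,\frac{\ln^2\delta}{\delta^2}.\qquad\square$$

*Proof of Theorem 3.* Use blocks of two bonds and $\theta=640$, so that $Y=K_1J_1$ with $K_1=640n^2K$. A block is good if $\gamma\le J_1\le1/(2K_1)$ and $J_2\ge1/2$, where $\gamma>0$ is to be chosen. For the rectangular distribution with $G\le\gamma$, the average in Lemma 7 is at least
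$$\frac12\int_\gamma^{1/2K_1}(K_1J)^{-\sigma}\,dJ.$$
At $\sigma=1$ this diverges as $\gamma\to0$. Fix $\gamma=G_S$ so that it exceeds 2. By continuity it exceeds 1 at some $\sigma<1$ independent of $G$, and we take $Z_S=1/\sigma$.

For the power law distribution the same logarithmic divergence occurs at $\sigma=1/\delta$, so $Z>\delta$. $\square$

In summary, we have turned the MDH elimination into a sequence of inequalities valid for every spin and every set of antiferromagnetic couplings. The breakdown of perturbation theory for $S>1/2$ changes $\ln\Delta$ by at most $CL\ln L$. This establishes random singlet scaling of the gap over a range of lengths that grows without bound with the disorder. It also proves a power law divergence of the susceptibility for the model of Ref. [6], including cases where the couplings are bounded away from zero.

Our bounds on $Z$ are lower bounds only. The values of $G_S$ and $Z_S-1$ given by the proof are very small and do not locate the phase boundaries. We have not proved that $Z=\infty$ at any fixed $\delta$, nor decided whether $G=0$ belongs to the random singlet phase.
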